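# Finite Fermi surfaces and Liouville theorems at spectral edges in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liouville and Liouville–Riemann–Roch theorems for a periodic operator require a finite real Fermi surface. In the plane, Filonov and Kachkovskiy proved finiteness at every spectral edge. In space, it has been established for an unspecified residual set of potentials.

We obtain an explicit criterion in dimension three. For a smooth real periodic potential of any size and symmetry, a spectral edge is attained at finitely many quasimomenta, unless one of finitely many gaps of one-dimensional Hill operators is closed. These Hill operators are obtained by averaging the potential over lattice planes.

We also show that the planar theorem is false for systems. There is a Schrödinger operator on $\mathbb R^2$ with a real symmetric matrix potential whose gap edge is attained on a circle.

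## 1. Introduction

Kuchment and Pinchover [KP1, KP2], extending work of Avellaneda and Lin [AL] and Moser and Struwe [MS], found exactly when a periodic elliptic equation has only finitely many independent solutions of a given polynomial growth. This happens if and only if its real Fermi surface is finite. The same finiteness is the standing hypothesis of the Liouville–Riemann–Roch theorems of Kha and Kuchment [KK]. It can be hoped for at spectral edges, and one would like to know when it actually holds there.

For $-\Delta+V$, the bottom of the spectrum is understood [KS]. For internal edges, Filonov and Kachkovskiy [FK] proved finiteness for a wide class of planar operators, by an argument specific to the plane. Klopp and Ralston [KR] showed that edges are generically simple. Recently, Tao and Yang [TY] proved that they are generically finite and non-degenerate in every dimension. Their theorem concerns a residual set of potentials and gives no test for a given one. For discrete operators on $\mathbb Z^d$, Liu [L] bounded the dimension of an edge set by $d-2$, which permits curves when $d=3$.

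In this work we show that, in $\mathbb R^3$, an infinite edge set forces a one-dimensional degeneracy. The average of $V$ over some family of lattice planes must have a closed gap, with the normal vector and the gap number both bounded. We do not decide whether such exceptional scalar potentials really can have infinite edge sets. For matrix potentials, infinite edge sets do occur, already in the plane.

As in [FK], we complexify the degeneracy and study it at large imaginary quasimomenta. In dimension three, however, the degenerate set is an unknown complex curve, and one cannot prescribe where it goes to infinity. We use a maximum principle of Omori–Yau type [Y] to find points on it where few Fourier modes interact. If two distant modes interact, we follow the curve to the fixed set of an antiholomorphic involution, where degeneracy is impossible. Otherwise a Hill operator emerges in the limit.

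The averaged potentials come from Eskin, Ralston and Trubowitz [ERT]. Their appearance at infinity of the Fermi surface was discovered by Bättig, Knörrer and Trubowitz [BKT]. The involution is familiar from the planar theory [Kr].

Section 2 fixes the notions we use, Section 3 states the results, and Section 4 proves them. Examples are given in Section 5. Two technical lemmas are postponed to Section 6, and Section 7 contains final remarks.

## 2. Preliminaries

### 2.1. Fermi surface and stationary points

Let $\Lambda\subset\mathbb R^3$ be a lattice and $\Gamma$ its reciprocal lattice, whose elements we call **sites**. Let $V=\sum_{b\in\Gamma}\hat V(b)e^{ib\cdot x}$ be smooth and real, and let $H=-\Delta+V$. Shifting the energy, we assume $\hat V(0)=0$. Fix $\lambda\in\mathbb R$.

The products $z\cdot z'$, $z^2=z\cdot z$ and $\langle v,u\rangle=\sum v_bu_b$ are bilinear, while $|z|$ is the Hermitian norm. For $k\in\mathbb C^3$ put
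$$z_b=k+b,\qquad p_b=z_b^2-\lambda,\qquad (A(k)u)_b=p_bu_b+\sum_{b'}\hat V(b-b')u_{b'}.$$
Thus $A(k)$ is the Floquet operator of $H-\lambda$ on $\ell^2(\Gamma)$. It has compact resolvent. Its transpose is $A^t$, and its compression to $Q\subset\Gamma$ is $A_Q$.

The **real Fermi surface** is $F_\lambda=\{k\in\mathbb R^3/\Gamma:\ker A(k)\ne0\}$. A **spectral edge** is an endpoint of a component of $\mathbb R\setminus\sigma(H)$. The **current** is
$$J(v,u)=\sum_b z_bv_bu_b .$$
The derivative of $A$ in a direction $T$ satisfies $\langle v,(\partial_TA)u\rangle=2T\cdot J(v,u)$.

**Definition 2.1.** A point $k\in\mathbb C^3$ is **stationary** if $\ker A(k)\neq0$ and $J$ vanishes on $\ker A(k)^t\times\ker A(k)$.

**Lemma 2.2.** *At a spectral edge, all points of $F_\lambda$ are stationary.*

*Proof.* Let $k$ and $T$ be real. The analytic eigenvalue branches of $A(k+tT)$ through $0$ have as slopes the eigenvalues of the Hermitian form $2T\cdot J(\bar u,u)$ on $\ker A(k)$. A non-zero slope would put a neighborhood of $\lambda$ in the spectrum. ∎

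### 2.2. Directional Hill operators

For a primitive $\gamma\in\Gamma$, let
$$h_\gamma=-\frac{d^2}{dy^2}+V_\gamma(y),\qquad V_\gamma(y)=\sum_{j\in\mathbb Z}\hat V(j\gamma)e^{ij|\gamma|y}.$$
The function $V_\gamma$ is the average of $V$ over the planes $x\cdot\gamma=|\gamma|y$.

The periodic and antiperiodic eigenvalues of $h_\gamma$ are $\mu_0<\mu_1^-\le\mu_1^+<\mu_2^-\le\mu_2^+<\dots$, and $\mu_n^\pm$ has multiplier $(-1)^n$ [MW]. The $n$-th gap is **closed** if $\mu_n^-=\mu_n^+$, and **open** otherwise. By the min-max principle,
$$|\mu_n^\pm-n^2|\gamma|^2/4|\le\|\hat V\|_{\ell^1}.\tag{2.1}$$

### 2.3. Resonant sites

Set $M=10\|\hat V\|_{\ell^1}+1$. A site $b$ is **resonant** if $|p_b|\le M$. When $|\operatorname{Im}k|$ is large and comparable with $R$, resonant sites satisfy $|z_b|\asymp R$, so there are $O(R^3)$ of them.

The convolution series $G=\sum_{n\ge0}M^{-n}|\hat V|^{*n}$ decays faster than any power, and $\|G-\delta_0\|_{\ell^1}\le1/9$. Suppose $Q$ contains no resonant site. The Neumann series shows that $A_Q$ is invertible, and that $Au=f$ on $Q$ implies
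$$|u_\beta|\le\sum_{b\in Q}G(\beta-b)|f_b|+\sum_{b\notin Q}G(\beta-b)|u_b|,\qquad\beta\in Q.\tag{2.2}$$
The same holds for $A^t$.

If $S$ is finite and $A_{\Gamma\setminus S}$ is invertible, we can form the Schur complement $\mathcal M$ of $A$ on $S$. Restriction to $S$ identifies the kernels of $A$ and $A^t$ with those of $\mathcal M$ and $\mathcal M^t$. On these kernels,
$$\langle v_S,(\partial_T\mathcal M)u_S\rangle=2T\cdot J(v,u).\tag{2.3}$$

**Lemma 2.3.** *Fix $C_0\ge1$, and let $R\asymp|\operatorname{Im}k|$ be large. In any ball of radius $r\le R^{1/10}$, the sites with $|p_b|\le C_0$ are collinear, and their number is $O(\sqrt{C_0})$.*

*Proof.* Suppose $b$, $b+\beta$, $b+\beta'$ are such sites and are not collinear. Then $z_b\cdot\beta$ and $z_b\cdot\beta'$ are $O(r^2)$, while $|\beta\times\beta'|\gtrsim1$. So the component of $z_b$ in the plane of $\beta,\beta'$ is $O(r^3)$. Since $z_b^2=O(1)$, the normal component is $O(r^3)$ too, contradicting $|z_b|\gtrsim R$.

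Along a lattice line, $p_b$ is a quadratic polynomial with leading coefficient $\gtrsim1$. This gives the count. ∎

## 3. The main results

**Theorem 3.1.** *Let $V$ be a smooth real periodic potential on $\mathbb R^3$, and let $\lambda\in\mathbb R$. There is a number $D$ with the following property. Suppose the $n$-th gap of $h_\gamma$ is open for all primitive $\gamma$ and all $n\geq 1$ with $n|\gamma|\le D$. Then $F_\lambda$ has only finitely many stationary points. In particular, if $\lambda$ is a spectral edge, then $F_\lambda$ is finite.*

*The same $D$ works in a neighborhood of $(V,\lambda)$ in $C^\infty\times\mathbb R$.*

No simplicity or non-degeneracy of the edge is assumed. Since $H$ has finitely many gaps [P], one finite list of one-dimensional conditions covers all its edges.

**Corollary 3.2.** *Let $\lambda$ be a spectral edge, and let the condition of Theorem 3.1 hold. Then, for every $N$, the solutions of $Hu=\lambda u$ with $u=O((1+|x|)^N)$ form a finite-dimensional space. The spaces $L_p(\mu,H-\lambda,N)$ of [KK], consisting of solutions with zeros and poles governed by a rigged divisor $\mu$, are also finite-dimensional.*

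*Proof.* The first claim follows from Theorem 3.1 and the criterion of [KP2] quoted in the Introduction. For the second, the sources allowed by $\mu$ form a finite-dimensional space. Two solutions with the same source differ by a global solution of polynomial growth. ∎

**Theorem 3.3.** *There is a smooth periodic real symmetric matrix function $V$ on $\mathbb R^2$ such that $0$ is a spectral edge of $-\Delta+V$ and the real Fermi surface at $0$ is a circle. In particular, the bounded solutions at this edge form an infinite-dimensional space.*

## 4. Proofs of the main results

In Sections 4.1–4.4 we assume that $F_\lambda$ has infinitely many stationary points, and we find a closed gap. Constants depend on $\Lambda$, on a bound for $|\lambda|$, and on bounds for finitely many derivatives of $V$. The notation $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$. Only a bounded range of $N$, determined by $\Lambda$ and bounds for $M$ and $|\lambda|$, is used in choosing $D$. This gives the last sentence of Theorem 3.1.

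### 4.1. A complex variety of stationary points

**Lemma 4.1.** *There is an irreducible closed analytic set $\Sigma\subset\mathbb C^3$ of positive dimension such that:*

1. *all its points outside a proper analytic subset are stationary;*
2. *at each of its points there are unit vectors $u\in\ker A$, $v\in\ker A^t$ with $J(v,u)=0$;*
3. *$\operatorname{Im}k$ is unbounded on $\Sigma$.*

*Proof.* Let $X_m=\{\dim\ker A\ge m\}$. Let $Y_m$ be the set where $J$ vanishes on $U'\times U$ for some $m$-dimensional subspaces $U'\subset\ker A^t$ and $U\subset\ker A$.

Locally, $A$ can be replaced by a finite Schur complement. So $X_m$ is analytic. By (2.3), $Y_m$ is locally the projection of an analytic set along a product of Grassmannians. Hence it is analytic by Remmert's proper mapping theorem [Ch].

The stationary points form $\bigcup_{m\ge1}(Y_m\setminus X_{m+1})$, and $\dim\ker A$ is bounded on the real torus. Therefore some irreducible component $\Sigma$ of some $Y_m$ contains infinitely many points of a Brillouin zone that are not in $X_{m+1}$. This gives (1) and (2).

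The set $\Sigma+\Gamma$ is a union of components of $Y_m$. It descends to a closed analytic set of positive dimension in $\mathbb C^3/\Gamma\cong(\mathbb C^*)^3$. Such a set cannot be compact, which gives (3). ∎

### 4.2. Points with few interacting sites

Let $R$ be large, $L=R^{1/100}$, $\eta=\operatorname{Im}k$ and $|\eta|\asymp R$. Call a resonant site $b$ **slow** if $|p_{b+\beta}|\le L$ for some $\beta\in\Gamma$ with $0<|\beta|\le L$.

Let $b$ be resonant and not slow. There is a unique vector $u^b$ supported in the ball $|\beta-b|\le L$ such that $u^b_b=1$ and $Au^b$ vanishes on the rest of that ball. Define $v^b$ in the same way for $A^t$. By (2.2), both are dominated by $G(\cdot-b)$, and
$$Au^b=f_be_b+O(R^{-\infty}),\qquad A^tv^b=f_be_b+O(R^{-\infty}),\qquad f_b=\langle v^b,Au^b\rangle,\tag{4.1}$$
where $e_b$ is the coordinate vector. Call $b$ **active** if $|f_b|\le R^{-5}$.

Write $J_b=J(v^b,u^b)=N_bz_b+Y_b$, where $N_b=\langle v^b,u^b\rangle$. Then
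$$|N_b-1|\le\tfrac12,\qquad Y_b=O(1),\qquad z_b\cdot Y_b=O(1).\tag{4.2}$$
The last estimate holds because $2z_b\cdot(\beta-b)=p_\beta-p_b-|\beta-b|^2$ and $\sum p_\beta v^b_\beta u^b_\beta=f_b+O(1)=O(1)$.

**Proposition 4.2.** *For arbitrarily large $R$ there are $k\in\Sigma$ with $R/2\le|\eta|\le2R$ and a set $S_0$ of resonant sites with the following properties. No resonant site outside $S_0$ is slow or active, and either*

*(a) $S_0$ has at most two elements, and none of them is slow; or*

*(b) $S_0$ consists of all resonant sites on one lattice line, and $\operatorname{diam}S_0\lesssim L$.*

*Proof.* **Step 1. Choice of the point.** Take $k^0\in\Sigma$ and put $R=|\operatorname{Im}k^0|$. With $\chi(x)=\int_0^x\operatorname{arsinh}t\,dt$, consider the plurisubharmonic function
$$\Psi(k)=\sum_{\gamma\in\Gamma,\ 0<|\gamma|\le R}|\gamma|^{-5}\chi(\eta\cdot\gamma).$$
On the ball $|k-k^0|\le R/2$ we have $0\le\Psi\le CR\log R$. Therefore
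$$\Phi=\frac{\Psi}{CR\log R}-\frac{16|k-k^0|^2}{R^2}$$
attains its maximum over the part of $\Sigma$ in this ball at a point $k^1$ with $|k^1-k^0|\le R/4$.

Let $P$ be the set of sites that are slow for some $k$ with $|k-k^1|\le1$. We claim $|P|\lesssim L^6$. If $b$ is slow because of $\beta$, then
$$|z_b\cdot\beta|/|\beta|\lesssim L,\qquad|\eta\cdot\beta|\lesssim L.\tag{4.3}$$
Also, $x=\operatorname{Re}z_b$ satisfies $x\cdot\eta=O(1)$ and $|x|^2=|\eta|^2+O(1)$. So $x$ lies within $O(L)$ of one of the two vectors of length $|\eta|$ orthogonal to $\beta$ and $\eta$. These vectors move by $O(1)$ as $k$ ranges over the unit ball. Each of the $O(L^3)$ choices of $\beta$ thus gives $O(L^3)$ sites.

Put $B=\{b:|k^1+b|\le10R\}$ and
$$\varphi_1=\sum_{b\in P}\log(1+|p_b|^2),\qquad\varphi_2=\log\det(1+R^{10}A_B^*A_B).$$
These functions are plurisubharmonic and non-negative. On the unit ball about $k^1$ they are bounded by $CL^6\log R$ and $CR^3\log R$, respectively. Divide each by its bound, and call the sum $\varphi$. Then $0\le\varphi\le2$.

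Maximize $\Phi+R^{-2}(\varphi-3|k-k^1|^2)$ over $\Sigma\cap\{|k-k^1|\le1\}$. On the boundary sphere this function is smaller than at $k^1$. So the maximum is attained at an interior point, and this point is our $k$.

By Lemma 6.1, the Levi form of the maximized function is non-positive on some unit vector $T$. Hence the Levi forms of $\Psi$ and $\varphi$ on $T$ are $O(R^{-1}\log R)$ and $O(1)$. Since $\chi''(x)=(1+x^2)^{-1/2}$, the first bound gives
$$|T\cdot\gamma|^2\lesssim|\gamma|^5(1+|\eta\cdot\gamma|)R^{-1}\log R,\qquad\gamma\in\Gamma,\ 0<|\gamma|\le R.\tag{4.4}$$
The bound for $\varphi_1$ gives
$$|T\cdot z_b|\le L^4\qquad\text{for slow }b.\tag{4.5}$$

For a holomorphic matrix function $F$, the Levi form of $\log\det(1+F^*F)$ is
$$\big\|(1+FF^*)^{-1/2}(\partial_TF)(1+F^*F)^{-1/2}\big\|_{HS}^2.$$
Take $F=R^5A_B$. For active $b$, the vectors $Fu^b$ and $F^tv^b$ are bounded, by (4.1). Therefore $R^5|T\cdot J_b|\lesssim(R^3\log R)^{1/2}$, and so
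$$|T\cdot J_b|\le R^{-3}\qquad\text{for active }b.\tag{4.6}$$
By (4.2), the estimate (4.5) then holds for active sites as well.

**Step 2. There is no slow site.** Let $S_0$ be the set of active sites. Suppose it has three elements $b_1,b_2,b_3$, with mutual distances $d_{ij}>L$. Since $z_{b_i}\cdot z_{b_j}=-d_{ij}^2/2+O(1)$, the estimates (4.2) give
$$J_{b_i}^2=O(1),\qquad|J_{b_i}\cdot J_{b_j}|\asymp d_{ij}^2\quad(i\ne j).$$
In the Gram determinant of these three vectors, the product of the off-diagonal entries has size $d_{12}^2d_{13}^2d_{23}^2\gtrsim L^2\max d_{ij}^4$. The other terms are $O(\max d_{ij}^4)$. Hence $|\det(J_{b_1},J_{b_2},J_{b_3})|\ge1$.

As $|J_{b_i}|\lesssim R$, Cramer's rule and (4.6) give $|T|\lesssim R^{-1}$, which is false. So (a) holds.

**Step 3. There is a slow site $b$.** Let $\gamma$ be the primitive vector along the corresponding $\beta$, and let $e=\gamma/|\gamma|$. The subscript $\perp$ denotes the component orthogonal to $\gamma$.

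Choose $\omega\perp\gamma$ with $\omega^2=0$ and $\omega\cdot\bar\omega=1$, and write $z_b=\kappa e+\alpha\omega+\alpha'\bar\omega$. By (4.3), $\kappa=O(L)$ and $\alpha\alpha'=O(L^2)$. After exchanging $\omega$ and $\bar\omega$ if necessary, $|\alpha|\asymp R$ and $\alpha'=O(L^2/R)$.

Write $T=T_0e+T_1\omega+T_2\bar\omega$. Then (4.4) gives $T_0=O(L^3R^{-1/2})$, and (4.5) gives $T_2=O(L^4/R)$. So $|T_1|\ge1/2$, and for every real vector $d$,
$$|d_\perp|\lesssim|T\cdot d|+L^3R^{-1/2}|d|.\tag{4.7}$$

If $b+d$ is resonant, then $2z_b\cdot d+d^2=O(1)$. This implies
$$|d|\lesssim\sqrt{R|d_\perp|}+L.\tag{4.8}$$
If $b+d$ is moreover slow or active, then $|T\cdot d|\le2L^4$. From (4.7) and (4.8) we get $|d_\perp|\lesssim L^6$ and $|d|\lesssim L^3\sqrt R$.

Suppose $d_\perp\ne0$. Subtracting a multiple of $\gamma$ from $d$, we obtain $\gamma'\in\Gamma$ with
$$|\gamma'|\lesssim L^6,\qquad|\gamma'_\perp|\gtrsim1/|\gamma|\ge1/L,\qquad|\eta\cdot\gamma'|\lesssim L^4\sqrt R.$$
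The last estimate uses $\eta\cdot d=O(1)$ and (4.3). Now (4.4) and (4.7), applied to $\gamma'$, give $L^{-1}\lesssim L^{18}R^{-1/4}$. This is false for large $R$.

Thus all slow or active sites lie on $b+\mathbb Z\gamma$. Together with (4.8), this proves (b). ∎

Let $b\notin S_0$ be resonant. The support of $v^b$ misses $S_0$, and $|f_b|>R^{-5}$. If $Au=f$ on $\Gamma\setminus S_0$, pairing with $v^b$ gives
$$|u_b|\lesssim R^5\|f\|+O(R^{-\infty})\|u\|.\tag{4.9}$$
Applied to a kernel vector, (4.9) and (2.2) show that $S_0\ne\emptyset$.

### 4.3. Exclusion of two distant sites

**Proposition 4.3.** *There is a constant $D$ such that $\operatorname{diam}S_0\le D$ in Proposition 4.2, for all large $R$.*

*Proof.* Suppose $\operatorname{diam}S_0>D$. In this proof $D$ is large, and $o(1)$ refers to $D\to\infty$.

**Step 1. Reduction to a pair.** In case (b), $p_\beta$ is a quadratic polynomial along the line. Its roots are $\gtrsim D$ apart, so each resonant site on the line is within $O(1/D)$ of a root. In both cases, therefore, $S_0$ has exactly two elements. Translating $\Sigma$, we assume $S_0=\{0,g\}$, with $D<|g|\lesssim R$.

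Put $A^\circ=A_{\Gamma\setminus\{0,g\}}$. By (4.9) and (2.2), at the point given by Proposition 4.2,
$$\|A^\circ(k)^{-1}\|\lesssim R^7.\tag{4.10}$$

**Step 2. Coordinates.** Let $e=g/|g|$, and choose $\omega\perp g$ with $\omega^2=0$ and $\omega\cdot\bar\omega=1$. For $a\in\mathbb C^2$ with $|a|\le4M$, and $s\in\mathbb C$, set
$$k(a,s)=-\frac g2+te+ir(e^s\omega+e^{-s}\bar\omega),$$
$$t=\frac{a_2-a_1}{2|g|},\qquad2r^2=\frac{|g|^2}4+t^2-\lambda-\frac{a_1+a_2}2,\qquad\operatorname{Re}r>0.$$
These are local holomorphic coordinates in which $(p_0,p_g)=(a_1,a_2)$. Both $|k|$ and $|\operatorname{Im}k|$ are comparable with $R(s):=|g|e^{|\operatorname{Re}s|}$. Our point is $k(a,s_0)$ for some $a$ and $s_0$, with $|a|\le2M$ and $R(s_0)\asymp R$.

For $\beta\ne0,g$, put
$$d_\beta=|\beta||\beta-g|\gtrsim|g|,\qquad c_\beta=\beta\cdot(\beta-g),\qquad P_\beta(s)=p_\beta(k(0,s)).$$
Then $P_\beta=c_\beta+2ir(e^s\omega\cdot\beta+e^{-s}\bar\omega\cdot\beta)$, with $r$ taken at $a=0$. Since $d_\beta^2-c_\beta^2=|g\times\beta|^2$,
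$$P_\beta''=P_\beta-c_\beta,\qquad(P_\beta')^2=(P_\beta-c_\beta)^2+(1-4\lambda|g|^{-2})(d_\beta^2-c_\beta^2).$$
In particular, $|P_\beta'|\asymp d_\beta$ wherever $|P_\beta|/d_\beta$ is small.

The zero set $Z_\beta$ of $P_\beta$ is empty if $\beta\parallel g$. In general it has at most two points modulo $2\pi i$. We obtain
$$|P_\beta(s)|\gtrsim d_\beta\min\{1,\operatorname{dist}(s,Z_\beta)\},\tag{4.11}$$
and the opposite inequality holds when the distance is at most $1$. The explicit formulas also give
$$|p_\beta(k(a,s))-P_\beta(s)|\lesssim\frac{d_\beta+|P_\beta(s)|}{|g|},\tag{4.12}$$
$$e^{|\operatorname{Re}s|}\lesssim d_\beta\qquad(s\in Z_\beta).\tag{4.13}$$
In (4.13) we used $|g\times\beta|\gtrsim1$ for $\beta\nparallel g$.

**Step 3. A path to the imaginary axis.** Put
$$\ell(s)=R(s)^{1/2000},\qquad\rho(s)=\min\{1,\ell(s)/|g|\},\qquad K(s)=\{\beta:\operatorname{dist}(\beta,\{0,g\})\le\ell(s)\}.$$
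Call $s$ **clear** if $\operatorname{dist}(s,Z_\beta)\ge\rho(s)$ for all $\beta\in K(s)\setminus\{0,g\}$. We claim that $s_0$ can be joined to the imaginary axis through clear points.

If $s$ is not clear, (4.13) gives $R(s)\lesssim|g|\,\ell(s)(|g|+\ell(s))$. Hence $R(s)\le|g|^3$ and $\ell(s)\le\ell_g:=|g|^{3/2000}$. So the points that are not clear lie in discs of radius $\ell_g/|g|$, centered at the zeros of those $P_\beta$ with $\operatorname{dist}(\beta,\{0,g\})\le\ell_g$. Modulo $2\pi i$, the radii of these discs add up to $O(\ell_g^4/|g|)$.

This sum is much smaller than $\min\{1,\text{distance from }s_0\text{ to the centers}\}$:

- In case (b), $R\gtrsim|g|^{100}$. By (4.13), the distance is at least $1$.
- In case (a), neither $0$ nor $g$ is slow, so $|p_\beta|>L$ for these $\beta$. By (4.12) and the opposite of (4.11), the distance is $\gtrsim L/(\ell_g|g|)$. Moreover, $\ell_g^5/L\lesssim R^{-1/400}$.

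We can therefore move vertically from $s_0$, without meeting the discs, to a horizontal line that misses all of them. This proves the claim.

**Step 4. The local model.** Fix a clear point $s_1$. Let $R_1,\ell,\rho,K$ be the values of $R(s),\ell(s),\rho(s),K(s)$ at $s_1$. Note that $\rho|g|\to\infty$ as $D\to\infty$, and that $\rho\ge1/R_1$. Let $\Delta$ and $\Delta'$ be the discs about $s_1$ of radii $\rho/2$ and $\rho/4$.

By (4.11) and (4.12), $|p_\beta|\gtrsim\rho|g|$ for $s\in\Delta$ and $\beta\in K\setminus\{0,g\}$. So the Schur complement of $A_K$ on $\{0,g\}$ is
$$\mathcal M_K(a,s)=\operatorname{diag}(a_1,a_2)+o(1).$$
By Cauchy's estimates, this formula can be differentiated in $a$ for $|a|\le3M$.

Thus $a\mapsto\det\mathcal M_K$ has a unique critical point $X(s)=o(1)$ there, and it is non-degenerate. The function $X$ is holomorphic on $\Delta$, with $|X'|\lesssim1/\rho$ on $\Delta'$. Write $k(s)=k(X(s),s)$. Call $s\in\Delta'$ **$N$-regular** if
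$$\|A^\circ(k(s))^{-1}\|<R_1^N.$$

Suppose that $\|A^\circ(k(a,s))^{-1}\|\le R_1^N$. Then $\|(R_1+|\beta|)(A^\circ)^{-1}\|\lesssim R_1^{N+1}$. So the bound $2R_1^N$ persists when $a$ and $s$ change by at most $R_1^{-N-4}$.

On this polydisc the full Schur complement $\mathcal M$ of $A$ on $\{0,g\}$ is defined, and
$$\mathcal M=\mathcal M_K+O(R_1^{-\infty}).\tag{4.14}$$
Indeed, extend data on $\{0,g\}$ to a solution of $A_Ku=0$ on $K\setminus\{0,g\}$. By (2.2), the error of this vector in the full equation off $\{0,g\}$ is $O(R_1^{-\infty})$. That error is removed by applying $(A^\circ)^{-1}$. Cauchy's estimates allow us to differentiate (4.14) on a smaller polydisc.

For $N$-regular $s$, it follows that $a\mapsto\det\mathcal M$ has exactly one critical point $\widetilde X(s)$ within $R_1^{-N-5}$ of $X(s)$. It depends holomorphically on $s$, and $\widetilde X=X+O(R_1^{-\infty})$.

By (2.3), the differential of $\det\mathcal M$ vanishes at stationary points. By continuity it vanishes on $\Sigma$. So near the graph of $\widetilde X$, the set $\Sigma$ is contained in that graph. Since $\Sigma$ is closed, analytic and of positive dimension, we conclude:

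$(*)$ *The set of $s$ with $k(\widetilde X(s),s)\in\Sigma$ is open and closed among the $N$-regular points.*

**Step 5. Continuation.** Lemma 6.2 says that for each $n$ there is $N(n)$ such that the points of $\Delta'$ that are not $N(n)$-regular are covered by discs of total radius at most $R_1^{-n}$. Fix $N=\max\{8,N(2)\}$.

Call $k(a,s)\in\Sigma$ an **anchor** over $s$ if $|a|\le2M$ and $\|(A^\circ)^{-1}\|\le R(s)^{N+1}$ at that point. By (4.10), there is an anchor over $s_0$.

Suppose there is an anchor over some $s$ with $|s-s_1|\le\rho/8$. By (4.14), its coordinate $a$ equals $X(s)+O(R_1^{-\infty})$. Hence $s$ is $(N+2)$-regular, and $a=\widetilde X(s)$. Let $s'$ be any $N$-regular point with $|s'-s_1|\le\rho/6$. By Step 4, the discs of radius $R_1^{-N-8}$ about $s$ and $s'$ consist of $(N+3)$-regular points.

Apply Lemma 6.2 with $n=N+9$. By merging intersecting discs, we may take the exceptional discs disjoint without increasing their total radius. They cannot cover either of the two discs just mentioned, and a segment can be rerouted around them. So $s$ and $s'$ are joined through $N'$-regular points, where $N'=\max\{N+3,N(N+9)\}$. By $(*)$, there is an anchor over $s'$.

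The admissible points $s'$ fill the disc of radius $\rho/6$, apart from discs of total radius $R_1^{-2}\ll\rho$. We can therefore move the center $s_1$ along the path of Step 3, in steps of length $\rho/100$, and always keep an anchor within $\rho/8$ of it.

After finitely many steps, $s_1$ is purely imaginary. We then have an interval of purely imaginary $N$-regular points $s$ with $k(\widetilde X(s),s)\in\Sigma$.

**Step 6. The involution.** Put $\tau k=-\bar k-g$ and $(\mathcal Cu)_b=\overline{u_{g-b}}$. Since $V$ and $\lambda$ are real, $A(\tau k)\mathcal C=\mathcal CA(k)$, and the same holds for $A^t$. In our coordinates,
$$\tau(a_1,a_2,s)=(\bar a_2,\bar a_1,-\bar s).$$
The set $K$ is invariant under $b\mapsto g-b$. So $\tau$ replaces $\det\mathcal M_K$ and $\det\mathcal M$ by their complex conjugates. By uniqueness of the critical points, $k(\widetilde X(s),s)$ is fixed by $\tau$ when $s$ is purely imaginary.

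Step 5 gives an arc of such points in $\Sigma$, which is a smooth curve there. By Lemma 4.1(1), one of them is stationary. At that point, $\ker A$ and $\ker A^t$ are invariant under the antilinear involution $\mathcal C$. They therefore contain non-zero fixed vectors $u$ and $v$.

Since $A^\circ$ is invertible, $|u_0|=|u_g|\ne0$ and $|v_0|=|v_g|\ne0$. But (2.3) gives
$$0=\big\langle(v_0,v_g),\ \partial_{a_1}\mathcal M\,(u_0,u_g)\big\rangle=v_0u_0(1+o(1)).$$
This is a contradiction. ∎

### 4.4. Proof of Theorem 3.1

Take a sequence of points from Proposition 4.2 with $R\to\infty$. Translate each of them so that $0\in S_0$. Choose unit vectors $u$ and $v$ as in Lemma 4.1(2).

By Proposition 4.3, (4.9) and (2.2), together with their transposed versions, both vectors are dominated by one fixed rapidly decreasing sequence. The remainder is $O(R^{-\infty})$, even with the weight $1+|\beta|$. Passing to a subsequence, we may assume that $u\to c$ and $v\to c^*$ in this weighted $\ell^2$ norm, with $c,c^*\neq0$. We may also assume that each $p_\beta$ converges in $\mathbb C\cup\{\infty\}$.

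Let $Z$ be the set of $\beta$ for which $p_\beta$ stays bounded, or equivalently, for which $k\cdot\beta$ stays bounded. By Lemma 2.3, $Z$ is either $\{0\}$ or $\mathbb Z\gamma$ with $\gamma$ primitive. Since $p_\beta u_\beta$ and $p_\beta v_\beta$ are bounded, $c$ and $c^*$ are supported in $Z$.

We have
$$0=J(v,u)=\langle v,u\rangle k+\sum_\beta v_\beta u_\beta\,\beta.$$
The last sum is bounded, while $|k|\to\infty$. So $\langle c^*,c\rangle=0$, which excludes $Z=\{0\}$.

Put $\kappa=\lim k\cdot\gamma/|\gamma|$, $\kappa_j=\kappa+j|\gamma|$ and $\mu=\kappa^2-\lim p_0$. Then $p_{j\gamma}\to\kappa_j^2-\mu$. The component of $J$ along $\gamma$ gives $\sum_j\kappa_jc^*_{j\gamma}c_{j\gamma}=0$.

Passing to the limit in the equations for $u$ and $v$, we see that
$$\phi(y)=\sum_jc_{j\gamma}e^{i\kappa_jy},\qquad\phi^*(y)=\sum_jc^*_{j\gamma}e^{-i\kappa_jy}$$
are non-zero solutions of $h_\gamma\phi=\mu\phi$. Their Wronskian is constant, and its mean is $2i\sum\kappa_jc^*_{j\gamma}c_{j\gamma}=0$. Hence $\phi^*$ is a multiple of $\phi$.

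It follows that $\phi$ is periodic or antiperiodic, so $\mu$ is real. The identity $\langle c^*,c\rangle=0$ now says that $\phi^2$ has mean zero. Thus $\phi$ and $\bar\phi$ are linearly independent, and $\mu=\mu_n^-=\mu_n^+$ for some $n\geq1$.

It remains to bound $n|\gamma|$. The two sites with $\kappa_j=\pm n|\gamma|/2$ are resonant for large $R$, by (2.1). They are at the fixed distance $n|\gamma|$ from each other, so both are slow and belong to $S_0$. Therefore $n|\gamma|\le D$. Together with Lemma 2.2, this proves the theorem. ∎

### 4.5. Proof of Theorem 3.3

We first construct an operator with first-order terms, and then remove those terms by enlarging the system. Write $\partial=(\partial_1-i\partial_2)/2$, $\bar\partial=(\partial_1+i\partial_2)/2$. In this subsection $(\cdot,\cdot)$ is the Hermitian product over a period cell, applied to Bloch functions.

**Step 1. An auxiliary scalar operator.** We need a smooth real periodic function $m$ of mean zero such that $h=-\Delta+m-4$ is invertible.

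The operator $-d^2/dx^2+12\sum_n\delta(x-n)$ has discriminant $\cos\xi+6\xi^{-1}\sin\xi$ at energy $\xi^2$. This exceeds $1$ on $(0,\pi/2]$ and is below $-1$ on $(\pi,3\pi/2]$. So the spectrum lies in $[\pi^2/4,\pi^2]\cup[9\pi^2/4,\infty)$.

The sum of two copies, in the variables $x_1$ and $x_2$, has no spectrum in $(2\pi^2,5\pi^2/2)$. This interval contains the mean value $24$ of the potential. Smoothing the $\delta$-functions preserves this property, by norm resolvent convergence.

Subtract the mean and rescale to a small period. The gap about $0$ then contains $4$, which gives $m$. We take the period so small that the circle $\mathcal O=\{|k|=2\}$ lies inside the Brillouin zone.

**Step 2. A family of solutions.** For $k\in\mathcal O$, the function $E=e^{ik\cdot x}$ satisfies $\partial E=wE$ and $\bar\partial E=-w^{-1}E$, with $|w|=1$. Choose periodic $u_\pm$ with $4\bar\partial u_+=m=-4\partial u_-$.

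Consider five unknown functions $f=(f_{-1},f_0,f_1)$ and $G_\pm$. Put $F_+=(\partial+u_+)f_1$ and $F_-=(-\bar\partial+u_-)f_{-1}$. We will make
$$f_j=w^jE,\qquad G_\pm=F_\pm\tag{4.15}$$
into solutions.

Call a linear differential expression with periodic coefficients an **annihilator** if it vanishes on the family (4.15). Call a quadratic form **null** if it is a sum of terms $\operatorname{Re}(X,Y)$, with $X$ and $Y$ annihilators.

The operator of a null form kills (4.15). Moreover, the form is $O(|\theta|^2)$ on $e^{i\theta\cdot x}$ times such a solution. By the Hellmann–Feynman formula, a simple band through these solutions vanishes on $\mathcal O$ together with its gradient.

The form
$$Q_0(f)=4\|\bar\partial f_1+f_0\|^2+2\|\partial f_0-f_1\|^2+2\|\bar\partial f_0+f_{-1}\|^2+4\|\partial f_{-1}-f_0\|^2$$
is null, and its principal part is $\|\nabla f\|^2$. Its symbol is positive definite off $\mathcal O$. Near $\mathcal O$ it has one simple small eigenvalue, comparable with $(|k|-2)^2$.

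**Step 3. Coupling to $h$.** Omit the subscript $+$, and put $Wf=(\partial m-mu)f_1-4(\partial u)f_0$. A direct computation shows that $hF+Wf$ is an annihilator. Therefore, modulo null forms,
$$(G,hG)+2\operatorname{Re}(G,Wf)\equiv(F,hF)+2\operatorname{Re}(F,Wf).\tag{4.16}$$
We claim that the right side is a first-order form in $f$, again modulo null forms. This is clear for its last term.

For the other term, write $(F,hF)=4\|\bar\partial F\|^2+(F,(m-4)F)$. With the annihilators $X=\bar\partial f_1+f_0$ and $Y=\partial f_0-f_1$,
$$\bar\partial F=(\partial X+uX-Y)+B,\qquad B=(m/4-1)f_1-uf_0.$$
The square of the bracket is null. The only other term of order two in $\|\bar\partial F\|^2$ comes from $(B,\partial X)=-(\bar\partial B,X)$. Here $\bar\partial B$ is an annihilator plus an expression of order zero, as required.

Integrating by parts, we see that $(F,(m-4)F)$ differs from the null form $(X,(m-4)X)$ by a first-order form. This proves the claim.

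Call the resulting first-order form $-Q_+(f)$. Define $W_-$ and $Q_-$ in the same way, exchanging $\partial$ with $-\bar\partial$ and $f_j$ with $f_{-j}$. For $\delta>0$, put $g_\pm=\delta G_\pm$. Then
$$Q_0(f)+\sum_\pm\Big[(g_\pm,hg_\pm)+2\delta\operatorname{Re}(g_\pm,W_\pm f)+\delta^2Q_\pm(f)\Big]$$
is null. Let $H_\delta$ be its operator in the unknowns $(f,g_+,g_-)$.

At $\delta=0$, the only spectrum near $0$ comes from the simple band of $Q_0$. For small $\delta$ this band stays $C^2$-close to the unperturbed one. It still vanishes on $\mathcal O$ with its gradient. Hence $0$ remains a spectral edge, attained exactly on $\mathcal O$ and non-degenerate in the normal direction. Fix such a $\delta$.

We have $H_\delta=-(\nabla+\mathfrak a)^2+U$, where $U$ is Hermitian and the $\mathfrak a_\nu$ are skew-Hermitian and act only on $f$. The solutions are
$$\psi_w=E\cdot\big(w^{-1},\,1,\,w,\,\delta(w^2+u_+w),\,\delta(w^{-2}+u_-w^{-1})\big).$$
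Each $w^jE$ with $|j|\le2$ is a linear combination of the components of $\psi_w$. The coefficients are smooth, periodic and independent of $w$.

**Step 4. Removing the first-order terms.** We use a universal connection in the manner of Narasimhan and Ramanan [NR]. Write $\mathfrak a_\nu=i\sum_l\alpha_{\nu l}(x)P_l$, with real $\alpha_{\nu l}$ and constant rank-one orthogonal projections $P_l$ in $\mathbb C^3$.

Take a small $c>0$ and then a large reciprocal period $\xi$. Let $\iota(x)$ send $(f,g_+,g_-)$ to the vector with components
$$\Big(c\pm\frac{\alpha_{\nu l}}{2\xi}\Big)^{1/2}e^{\pm i\xi x_\nu}P_lf,\qquad\Big(1-2c\sum_{\nu,l}P_l\Big)^{1/2}f,\qquad g_+,\ g_-.$$
Then $\iota^*\iota=1$ and $\iota^*\partial_\nu\iota=\mathfrak a_\nu$. Consequently $H_\delta=\iota^*(-\Delta)\iota+U_1$ for some Hermitian potential $U_1$.

Put $\Pi=1-\iota\iota^*$. The expression $\Pi\Delta(\iota\psi)$ involves only $f$ and its first derivatives. On $\psi_w$ it is therefore a combination of the functions $w^jE$ with $|j|\le2$. So it equals $\mathcal B(x)\psi_w$, for a smooth periodic matrix $\mathcal B=\Pi\mathcal B$. Define
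$$V_t=\iota U_1\iota^*+\mathcal B\iota^*+\iota\mathcal B^*+t\,\Pi.$$
Then $(-\Delta+V_t)\iota\psi_w=0$ for all $t$. The form of $-\Delta+V_t$ on $\iota\psi$ equals that of $H_\delta$ on $\psi$. Hence the current of these solutions still vanishes.

As $t\to+\infty$, the forms increase and their limiting domain is the range of $\iota$. The fibers have compact resolvents, so these resolvents converge in norm to those of $H_\delta$, extended by zero. The dependence on $k$ is form-bounded uniformly in $t\geq0$. The convergence is therefore uniform in real $k$, and by Vitali's theorem the simple band converges in $C^2$ near $\mathcal O$.

As in Step 3, for large $t$ the point $0$ is a spectral edge attained exactly on $\mathcal O$. Finally, $V_t\oplus\overline{V_t}$ is equivalent, by a constant unitary matrix, to a real symmetric potential. It has the same spectrum, and its Fermi surface is $\mathcal O\cup(-\mathcal O)=\mathcal O$. ∎

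## 5. Specific examples

In the first three examples, all gaps of all $h_\gamma$ are open. So the Fermi surface is finite, and Corollary 3.2 applies, at every spectral edge.

**Example 5.1.** Suppose $\hat V(b)\ne0$ exactly when $b$ is primitive. Every $h_\gamma$ is then a translated Mathieu operator, and all its gaps are open by Ince's theorem [MW]. The amplitudes and phases of the coefficients are arbitrary, as long as $V$ is smooth and real.

**Example 5.2.** Suppose $\hat V(b)\neq0$ for all $b\ne0$. The squared length of the $n$-th gap for $tV_\gamma$ is real-analytic in $t$. Near $t=0$ it equals $4t^2|\hat V(n\gamma)|^2+O(t^3)$. So the conclusion holds for $tV$, for all $t$ outside a countable set. An instance is a zincblende crystal built from two Gaussian wells of equal width and different depths.

**Example 5.3.** Let $V$ be any smooth real periodic potential. Fix a smooth periodic $W$ with $\hat W(b)<0$ for all $b\ne0$. Each $W_\gamma$ has a single, non-degenerate minimum per period. By the harmonic approximation [S], each fixed gap for $V_\gamma+tW_\gamma$ is open for large $t$. By analyticity, the conclusion holds for $V+tW$, for all $t$ outside a countable set.

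**Example 5.4.** The planar theorem of [FK] allows magnetic fields, but its three-dimensional analog is false. Take the helical vector potential $(a\cos x_3,a\sin x_3,0)$, familiar from the spectral theory of liquid crystals (cf. [HK]).

At horizontal momentum $\xi$, the magnetic Laplacian reduces to a translate of $-\partial_3^2+|\xi|^2+a^2-2a|\xi|\cos x_3$. Its ground energy depends only on $|\xi|$ and tends to infinity with $|\xi|$. Near $\xi=0$ it equals $a^2+(1-2a^2)|\xi|^2+O(|\xi|^4)$. For $a^2>1/2$, the bottom of the spectrum is thus attained on a whole circle.

## 6. Auxiliary statements

**Lemma 6.1.** *Let $\Sigma$ be an analytic set of positive dimension at $k$. Suppose a smooth real function $\Phi$, restricted to $\Sigma$, has a local maximum at $k$. Then $\sum\partial_i\bar\partial_j\Phi(k)\,T_i\bar T_j\le0$ for some unit vector $T$.*

*Proof.* The set $\Sigma$ contains a non-constant holomorphic disc $k(\zeta)=k+\zeta^mT+O(\zeta^{m+1})$, where we may assume $|T|=1$ [Ch]. Average the second-order Taylor expansion of $\Phi(k(\zeta))-\Phi(k)$ over $|\zeta|=r$. The holomorphic and antiholomorphic terms drop out. What remains is $r^{2m}$ times the Levi form, plus $o(r^{2m})$. ∎

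**Lemma 6.2.** *In the setting of Step 4 of Section 4.3, for every $n$ there is $N(n)$, independent of $g$ and $s_1$, with the following property. If $D$ is large, the points of $\Delta'$ that are not $N(n)$-regular are covered by finitely many discs of total radius at most $R_1^{-n}$.*

*Proof.* Put $\pi_\beta(s)=p_\beta(k(s))$ and $\epsilon=R_1^{-n-10}$.

**Step 1. One box.** Suppose $b\ne0,g$ is resonant at $s_2\in\Delta'$. Then $b\notin K$, so $d_b\ge\ell|g|/2$. Let $Q$ be a ball about $b$ of integer radius at most $\ell/2$. For $\beta\in Q$ we have $d_\beta\asymp d_b$.

Consider the disc $\Omega$ of radius $10C_1/d_b$ about $s_2$, where $C_1$ is a large constant. Its radius is $o(\rho)$. Let $Q_0$ be the set of $\beta\in Q$ that are resonant somewhere in $\Omega$.

For $\beta\in Q_0$, the estimate (4.12) and Cauchy's inequality give $\pi_\beta'=P_\beta'+O(d_\beta/(\rho|g|))$ on $\Omega$. By Step 2 of Section 4.3, $\pi_\beta'$ is therefore constant on $\Omega$ up to a factor $1+o(1)$, and its modulus is $\asymp d_b$. This has two consequences:

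- $|\pi_\beta|\lesssim C_1$ on $\Omega$. By Lemma 2.3, $|Q_0|\lesssim\sqrt{C_1}$.
- Each $\beta\in Q_0$ is resonant on a subset of $\Omega$ of area $O(d_b^{-2})$.

We can thus fix $C_1$ so that, at some $s_3$ with $|s_3-s_2|\le C_1/d_b$, no site of $Q$ is resonant.

The Schur complement of $A_Q$ on $Q_0$ is holomorphic on $\Omega$. It has bounded size and bounded entries, and its inverse at $s_3$ is bounded. So its determinant is bounded above on $\Omega$ and bounded away from zero at $s_3$.

By Jensen's formula, this determinant has at most $n_1=O(1)$ zeros in the concentric disc of radius $5C_1/d_b$. Divide them out and apply Harnack's inequality. We obtain
$$\|A_Q(k(s))^{-1}\|\lesssim\epsilon^{-n_1}\tag{6.1}$$
for $|s-s_2|\le C_1/d_b$, outside $n_1$ discs of radius $\epsilon/d_b\lesssim\epsilon$.

There are $O(R_1^3)$ choices of $b$ and $O(\ell)$ choices of $Q$. For each of them, $O(d_b^2)=O(R_1^4)$ centers $s_2$ suffice to cover the points of $\Delta'$ where $b$ is resonant. All the exceptional discs together have total radius at most $R_1^{-n}$.

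**Step 2. Assembling the boxes.** Let $s\in\Delta'$ lie outside these discs, and let $A^\circ u=f$ at $k(s)$. Take a resonant site $b\ne0,g$.

By Lemma 2.3, only boundedly many resonant sites lie within $\ell$ of $b$. So we can choose $Q$, of radius between $\ell/4$ and $\ell/2$, whose boundary sphere is at distance $\gtrsim\ell$ from all resonant sites.

By (2.2), the norm of $u$ in a shell of width $c\ell$ about that sphere is at most $C\|f\|+O(R_1^{-\infty})\|u\|$. The coupling between $Q$ and the sites outside both $Q$ and the shell is $O(R_1^{-\infty})$. Hence
$$\|A_Qu_Q\|\lesssim\|f\|+O(R_1^{-\infty})\|u\|.$$
By (6.1), $|u_b|$ obeys the same bound with an extra factor $\epsilon^{-n_1}$.

Sum over the $O(R_1^3)$ resonant sites and use (2.2) once more. After absorbing the term with $\|u\|$, we get $\|u\|\lesssim R_1^2\epsilon^{-n_1}\|f\|$. Since $A^\circ$ has compact resolvent, it is invertible, and $N(n)=n_1(n+10)+3$ works. ∎

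## 7. Final remarks

- We have not proved finiteness for every scalar potential. A counterexample would need a closed directional gap with $n|\gamma|\le D$. Theorem 3.1 can therefore be silent when many Fourier coefficients vanish, as for trigonometric polynomials.
- At a closed gap, two channels have the same energy at infinity of the complex Fermi surface. The channels $g_\pm$ in Section 4.5 behave in the same way and do support a circle of extrema. This suggests that the remaining case requires a finer use of the scalar nature of the potential.
- Finiteness does not imply non-degeneracy. The integrability assumption in the Liouville–Riemann–Roch inequality of [KK] remains a separate condition.
- The proof uses dimension three in Lemma 2.3 and Proposition 4.2. Higher dimensions and non-smooth potentials are not covered.
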